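\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\, dx}
\newcommand{\dt}{\, dt}
\newcommand{\der}{\mathrm{D}}
\newcommand{\pd}{\partial}
\newcommand{\abs}[1]{| #1 |}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\mean}[1]{\overline{#1}}
\newcommand{\pdnu}{\partial_{\bm{\nu}}}
\newcommand{\Stokes}{\mathbb{S}}
\newcommand{\vv}{\bm{v}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A Short Proof of Global Existence and Uniqueness for a Navier--Stokes--Cahn--Hilliard Model with Mass Transfer and Chemotaxis}
\author{Claude}
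\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Lam and Wu on a Navier--Stokes--Cahn--Hilliard system with mass transfer, chemotaxis, and variable viscosity and mobilities. These assert global weak existence in two and three dimensions, and global strong existence with continuous dependence in two dimensions. The main point is that, in two dimensions, the bounds for weak solutions already decouple the higher order estimates. The coupled $H^2$ estimate on which the original proof rests can therefore be omitted, together with the logarithmic inequality it uses. What remains is three applications of one scalar differential inequality. The proof needs no restriction on the chemotaxis coefficient, no coercivity of the potential, and no growth condition on its third derivative.
\end{abstract}

\section{Introduction}
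A growing tumor consumes nutrient, gains mass at the expense of the surrounding tissue, and tends to move towards regions where the nutrient is abundant. Diffuse interface models describe these effects by coupling a Cahn--Hilliard equation for the composition of the tissue to a diffusion equation for the nutrient and a law for the velocity. In \cite{GLSS} this is Darcy's law. Lam and Wu \cite{LW} took inertia into account along the lines of \cite{AGG}. For equal densities and zero excess of total mass, their model is
\begin{subequations}\label{sys}
\begin{align}
\pd_t \vv + (\vv\cdot\nabla)\vv + \nabla q &= \div(2\eta(\varphi)\der\vv) + (\mu+\chi\sigma)\nabla\varphi, \qquad \div\vv=0, \label{sys:v}\\
\pd_t\varphi + \vv\cdot\nabla\varphi &= \div(m(\varphi)\nabla\mu)+\Gamma, \label{sys:phi}\\
\mu &= A\Psi'(\varphi)-B\Delta\varphi-\chi\sigma, \label{sys:mu}\\
\pd_t\sigma+\vv\cdot\nabla\sigma &= \div(n(\varphi)\nabla(\sigma-\chi\varphi))+S. \label{sys:sigma}
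\end{align}
\end{subequations}
The unknowns are the velocity $\vv$, with symmetric gradient $\der\vv$, the pressure $q$, the order parameter $\varphi$, the chemical potential $\mu$ and the nutrient density $\sigma$. The viscosity $\eta$, the mobilities $m,n$, the potential $\Psi$ and the sources $\Gamma,S$ are given. The constant $\chi$ measures chemotaxis and active transport.

It is proved in \cite{LW} that \eqref{sys} has global weak solutions in two and three dimensions, and that in two dimensions it has global strong solutions which depend continuously on the data. The proof starts from the physical energy
\begin{align*}
\int_\Omega \Big[\frac12\abs{\vv}^2+A\Psi(\varphi)+\frac B2\abs{\nabla\varphi}^2+\frac12\sigma^2+\chi\sigma(1-\varphi)\Big]\dx .
\end{align*}
The last term has no sign, and it is controlled by assuming
\begin{align}\label{small}
\Psi(s)\ge C_3s^2-C_4, \qquad A>2\chi^2/C_3 .
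\end{align}
For the bound $\varphi\in L^2(0,T;H^3)$ in three dimensions, \cite{LW} refers to a bootstrapping argument in \cite{GLDarcy}. Strong solutions then come from four further estimates with twenty remainder terms. The first and longest of these, on which the others depend, is a coupled estimate for $\Delta\varphi$ and $\nabla\sigma$. It is obtained by testing \eqref{sys:phi} with $\Delta^2\varphi$, and it uses the Br\'ezis--Gallouet inequality and a growth condition on $\Psi'''$.

Our main observation is that this coupled estimate is not needed. In two dimensions the bounds for weak solutions already give
\begin{align}\label{idea}
\norm{\vv}_{L^4}+\norm{\nabla\varphi}_{L^\infty}+\norm{\nabla\varphi}_{H^1}\le C\Lambda \quad\text{with}\quad \Lambda\in L^4(0,T).
\end{align}
The exponent four is exactly what is required to treat transport and the derivatives of $m(\varphi)$, $n(\varphi)$, $\eta(\varphi)$ as linear lower order terms. Hence $\sigma$ and $\vv$ can be estimated in strong norms with no further knowledge of $\varphi$. After that, one estimate for $\nabla\mu$ takes $\varphi$ directly from $L^\infty(0,T;H^1)$ to $L^\infty(0,T;H^3)$. Both steps, and also the continuous dependence, reduce to the same scalar inequality (Lemma \ref{lem:ode}). For weak solutions we use a positive energy in place of the physical one, and a single interpolation in place of the bootstrap.

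Several ingredients come from earlier work. The Galerkin scheme and the multipliers $-\Delta\sigma$, $-\Delta\mu$ and $\Stokes\vv$, with $\Stokes$ the Stokes operator, are those of \cite{LW}; see also \cite{Boyer}. Testing with $\mu+\chi\sigma$ and a large multiple of $\sigma$ is a device that Garcke and Lam \cite{GLDirichlet} used for a fluid-free Dirichlet problem, and measuring differences of order parameters in $L^2$ follows \cite{GLDirichlet,LW}. Absorbing a subcritical potential by interpolation is classical for the Cahn--Hilliard equation \cite[Chap.~III]{Temam}; for related $H^3$ estimates in a tumor model see \cite{EG}. Lemma \ref{lem:pressure} is due to Giorgini, Miranville and Temam \cite[Lemma B.2]{GMT}, and we include a proof. Raising the regularity of one subsystem at a time appears in the work of Abels \cite{Abels}.

Later work on this model by He \cite{He} and He and Wu \cite{HW} treats singular potentials and constant mobilities by a semi-Galerkin scheme. There \eqref{small} is avoided through the bound $\abs{\varphi}\le1$, which is not available here. Variable mobilities with singular potentials are treated by Conti, Galimberti, Gatti and Giorgini \cite{CGGG} for the Cahn--Hilliard equation, and by Grasselli, Ouyang and Wu \cite{GOW} for a two-phase flow with surfactant. Their use of the bound $\varphi\in L^4(0,T;H^2)$ is the closest precedent for \eqref{idea}. They combine it with an elliptic theory for mobility-weighted inverse Laplacians, which we do not need.

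The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:setting} fixes the setting, proves two short lemmas, and states the three theorems of \cite{LW} under weaker hypotheses.
\item Section \ref{sec:weak} constructs weak solutions by one argument for both dimensions (Theorem \ref{thm:weak}).
\item Section \ref{sec:strong} obtains strong solutions in two dimensions (Theorem \ref{thm:strong}).
\item Section \ref{sec:cts} proves their continuous dependence and uniqueness (Theorem \ref{thm:cts}).
\end{itemize}

\section{Analysis of the model with equal densities}\label{sec:setting}

\subsection{Problem setting}
Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain with outer normal $\bm\nu$, let $0<T<\infty$, and put $Q=\Omega\times(0,T)$. We study \eqref{sys} in $Q$ with
\begin{align}\label{bc}
\vv=\bm0,\quad \pdnu\varphi=\pdnu\mu=\pdnu\sigma=0 \ \text{ on }\pd\Omega\times(0,T),\qquad (\varphi,\sigma,\vv)|_{t=0}=(\varphi_0,\sigma_0,\vv_0).
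\end{align}
Throughout, we write
\begin{align*}
w:=\mu+\chi\sigma .
\end{align*}

\subsection{Preliminaries}
The symbol $\norm{\cdot}$ stands for the norm of $L^2=L^2(\Omega)$, $(f,g)$ for the integral of the product of $f$ and $g$, $\inner{\cdot}{\cdot}$ for a duality pairing, and $\mean f$ for the mean of $f$. We set $L^2_0=\{f\in L^2:\mean f=0\}$ and $H^2_N=\{f\in H^2:\pdnu f=0\}$. The closures of the solenoidal test fields in $\bm L^2$ and $\bm H^1$ are $\bm L^2_\sigma$ and $\bm H^1_{0,\sigma}$, and $\bm H^{-1}=(\bm H^1_{0,\sigma})'$. Besides the Sobolev and Poincar\'e inequalities, we use the following standard facts.

\begin{itemize}
\item \emph{The Neumann problem.} If $f\in H^2_N$ and $\Delta f\in H^j$, then $\norm{f-\mean f}_{H^{j+2}}\le C\norm{\Delta f}_{H^j}$. Since $\Delta f$ has zero mean, this gives
\begin{align}\label{ell}
\norm{\nabla f}_{H^1}\le C\norm{\Delta f},\qquad \norm{\nabla f}_{H^2}\le C\norm{\nabla\Delta f}.
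\end{align}

\item \emph{The Stokes operator} \cite{Sohr}. The orthogonal complement of $\bm L^2_\sigma$ in $\bm L^2$ is $\nabla H^1$. For $\bm u\in\bm H^2\cap\bm H^1_{0,\sigma}$, the projection of $-\Delta\bm u$ onto $\bm L^2_\sigma$ is written $\Stokes\bm u=-\Delta\bm u+\nabla\pi$ with $\pi\in H^1\cap L^2_0$. One has $\norm{\bm u}_{H^2}\le C\norm{\Stokes\bm u}$ and $2\norm{\der\bm u}^2=\norm{\nabla\bm u}^2$.

\item \emph{Interpolation.} The Gagliardo--Nirenberg inequality gives
\begin{align}\label{GN}
\norm{f}_{L^4}\le C\norm{f}^{1-d/4}\norm{f}_{H^1}^{d/4},\qquad
\norm{f}_{L^\infty}\le C\norm{f}_{L^p}^{1-\theta}\norm{f}_{H^3}^{\theta}\le C\norm{f}_{H^1}^{1-\theta}\norm{f}_{H^3}^{\theta}.
\end{align}
Here $p=6$, $\theta=\frac14$ if $d=3$, while $p\in[2,\infty)$ is arbitrary and $\theta=\frac1{p+1}$ if $d=2$. For $d=2$, combining interpolation with the trace and Agmon inequalities, we have
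\begin{align}\label{int2}
\norm{f}_{L^4}^2+\norm{f}_{L^2(\pd\Omega)}^2\le C\norm{f}\norm{f}_{H^1},\qquad
\norm{f}_{L^\infty}^2+\norm{f}_{H^1}^2\le C\norm{f}\norm{f}_{H^2}.
\end{align}

\item \emph{The Aubin--Lions--Simon lemma} \cite[Cor.~4]{Simon}. Let $Z_0\subset Z\subset Z_1$ be Banach spaces, the first embedding being compact. A set that is bounded in $L^p(0,T;Z_0)\cap W^{1,s}(0,T;Z_1)$, $s>1$, is relatively compact in $L^p(0,T;Z)$ if $p<\infty$, and in $C^0([0,T];Z)$ if $p=\infty$.
\end{itemize}

The next two lemmas are used only for strong solutions.

\begin{lemma}[\cite{GMT}]\label{lem:pressure}
If $d=2$ and $\Stokes\bm u=-\Delta\bm u+\nabla\pi$ as above, then $\norm{\pi}^2\le C\norm{\nabla\bm u}\norm{\Stokes\bm u}$.
\end{lemma}
\begin{proof}
Choose $\psi\in H^2_N$ with $\Delta\psi=\pi$. Let $\omega=\pd_1u_2-\pd_2u_1$, so that $\Delta\bm u=(-\pd_2\omega,\pd_1\omega)$. Since $\Stokes\bm u$ is orthogonal to $\nabla\psi$,
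\begin{align*}
\norm{\pi}^2=-(\nabla\pi,\nabla\psi)=-(\Delta\bm u,\nabla\psi)=\int_{\pd\Omega}\omega\,(\nu_2\pd_1\psi-\nu_1\pd_2\psi)\le C\norm{\omega}_{L^2(\pd\Omega)}\norm{\pi},
\end{align*}
by the trace theorem and \eqref{ell}. Now apply \eqref{int2} to $\omega$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $X,Y,\Lambda,F$ be non-negative functions on $[0,T]$ such that $X^2$ is absolutely continuous, $Y,F\in L^2(0,T)$ and $\Lambda\in L^4(0,T)$. Suppose that, for constants $a,b>0$,
\begin{align}\label{ode}
\frac12\frac{d}{dt}X^2+aY^2\le b\,GY \quad\text{a.e., where}\quad G:=\Lambda\sqrt{XY}+\Lambda^2X+F .
\end{align}
Then, with $C$ depending only on $a$, $b$ and a bound for $\norm{\Lambda}_{L^4(0,T)}$,
\begin{align*}
\sup_{[0,T]}X^2+\int_0^T(Y^2+G^2)\dt\le C\Big(X(0)^2+\int_0^TF^2\dt\Big).
\end{align*}
\end{lemma}
\begin{proof}
Young's inequality gives $G\le\frac{a}{4b}Y+C\Lambda^2X+F$, and hence $\frac{d}{dt}X^2+aY^2\le C(\Lambda^4X^2+F^2)$. Gronwall's lemma bounds $X$ and $Y$, and the first inequality then bounds $G$.
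\end{proof}

\subsection{Main results}

\begin{thm}[Global weak solutions in 2D and 3D]\label{thm:weak}
Suppose that
\begin{enumerate}
\item $m,n,\eta\in C^0(\R)$ take values in an interval $[c_0,c_1]\subset(0,\infty)$;
\item $\Gamma,S\in L^2(Q)$;
\item $\Psi\in C^2(\R)$, and for some $r\ge0$, with $r<4$ if $d=3$,
\begin{align}\label{Psi}
\Psi(s)\ge0,\qquad \abs{\Psi''(s)}\le C_0(1+\abs{s}^r),\qquad \abs{\Psi'(s)}\le C_1\Psi(s)+C_2\qquad\forall s\in\R;
\end{align}
\item $A,B>0$ and $\chi\in\R$.
\end{enumerate}
Let $\varphi_0\in H^1$, $\sigma_0\in L^2$ and $\vv_0\in\bm L^2$. Then there are functions
\begin{align*}
\varphi&\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3)\cap H^1(0,T;(H^1)'),\qquad \mu\in L^2(0,T;H^1),\\
\sigma&\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\cap W^{1,4/d}(0,T;(H^1)'),\\
\vv&\in L^\infty(0,T;\bm L^2_\sigma)\cap L^2(0,T;\bm H^1_{0,\sigma})\cap W^{1,4/d}(0,T;\bm H^{-1})
\end{align*}
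such that, for a.e.\ $t$ and all $\zeta\in H^1$, $\bm\xi\in\bm H^1_{0,\sigma}$,
\begin{subequations}\label{weak}
\begin{align}
\inner{\pd_t\varphi}{\zeta}+(\vv\cdot\nabla\varphi,\zeta)+(m(\varphi)\nabla\mu,\nabla\zeta)&=(\Gamma,\zeta),\label{weak:phi}\\
A(\Psi'(\varphi),\zeta)+B(\nabla\varphi,\nabla\zeta)&=(\mu+\chi\sigma,\zeta),\label{weak:mu}\\
\inner{\pd_t\sigma}{\zeta}+(\vv\cdot\nabla\sigma,\zeta)+(n(\varphi)\nabla(\sigma-\chi\varphi),\nabla\zeta)&=(S,\zeta),\label{weak:sigma}\\
\inner{\pd_t\vv}{\bm\xi}+((\vv\cdot\nabla)\vv,\bm\xi)+(2\eta(\varphi)\der\vv,\der\bm\xi)&=((\mu+\chi\sigma)\nabla\varphi,\bm\xi).\label{weak:v}
\end{align}
\end{subequations}
Moreover, $\varphi(0)=\varphi_0$, $\sigma(0)=\sigma_0$ in $(H^1)'$, and $\vv(0)=\vv_0$ in $\bm H^{-1}$.
\end{thm}

In the next statement, $C^j_b(\R)$ consists of the $C^j$ functions whose derivatives of order at most $j$ are bounded.

\begin{thm}[Global strong solutions in 2D]\label{thm:strong}
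In the setting of Theorem \ref{thm:weak}, let $d=2$, $m\in C^2_b(\R)$, $n,\eta\in C^1_b(\R)$, $\Psi\in C^3(\R)$ and $\Gamma\in L^2(0,T;H^1)$. If $\varphi_0\in H^3\cap H^2_N$, $\sigma_0\in H^1$ and $\vv_0\in\bm H^1_{0,\sigma}$, then there are functions
\begin{align*}
\varphi&\in L^\infty(0,T;H^3\cap H^2_N)\cap L^2(0,T;H^4)\cap H^1(0,T;H^1),\\
\mu&\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3\cap H^2_N),\\
\sigma&\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N)\cap H^1(0,T;L^2),\\
\vv&\in L^\infty(0,T;\bm H^1_{0,\sigma})\cap L^2(0,T;\bm H^2)\cap H^1(0,T;\bm L^2_\sigma),\qquad q\in L^2(0,T;H^1\cap L^2_0)
\end{align*}
that satisfy \eqref{sys} and \eqref{bc} almost everywhere. In addition, $\varphi\in C^0([0,T];C^{1,\delta}(\overline\Omega))$ for every $\delta\in(0,1)$.
\end{thm}

\begin{thm}[Continuous dependence in 2D]\label{thm:cts}
Let $(\varphi_i,\mu_i,\sigma_i,\vv_i,q_i)$, $i=1,2$, be solutions as in Theorem \ref{thm:strong} with data $(\varphi_{0,i},\sigma_{0,i},\vv_{0,i},\Gamma_i,S_i)$, and write $\hat f=f_1-f_2$. Let $M$ be an upper bound for $\norm{\nabla\varphi_1}_{L^\infty(Q)}$, $\norm{\nabla\varphi_2}_{L^\infty(Q)}$ and the finite quantity
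\begin{align*}
\int_0^T\Big(\norm{\varphi_1}_{L^\infty}^{2r}+\norm{\varphi_2}_{L^\infty}^{2r}+\norm{\nabla\mu_2}^2+\norm{\nabla(\sigma_2-\chi\varphi_2)}^4+\norm{\der\vv_2}^4\Big)\dt .
\end{align*}
Then
\begin{equation}\label{cts}
\begin{aligned}
&\sup_{[0,T]}\big(\norm{\hat\varphi}^2+\norm{\hat\sigma}^2+\norm{\hat{\vv}}^2\big)+\int_0^T\big(\norm{\hat\varphi}_{H^2}^2+\norm{\hat\mu}^2+\norm{\nabla\hat\sigma}^2+\norm{\nabla\hat{\vv}}^2\big)\dt\\
&\qquad\le C\Big(\norm{\hat\varphi_0}^2+\norm{\hat\sigma_0}^2+\norm{\hat{\vv}_0}^2+\norm{\hat\Gamma}_{L^2(Q)}^2+\norm{\hat S}_{L^2(Q)}^2\Big),
\end{aligned}
\end{equation}
where $C$ depends only on $M,\Omega,T,A,B,\chi,c_0,c_1,C_0$ and the Lipschitz constants of $m,n,\eta$. Thus the solution in Theorem \ref{thm:strong} is unique.
\end{thm}

\begin{remark}
These statements contain Theorems 1--3 of \cite{LW}, numbered as in the arXiv version.

$\mathrm{(1)}$ We have dropped \eqref{small}, the assumption $\Gamma\in L^2(0,T;L^\infty)$, and the bound $\abs{\Psi'''(s)}\le C(1+\abs{s}^{r-1})$. The last of these implies our bound on $\Psi''$ by integration.

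$\mathrm{(2)}$ Theorem 2 of \cite{LW} is stated for $\vv_0\in\bm H^1$. Its conclusion forces $\vv_0\in\bm H^1_{0,\sigma}$, so we have made this compatibility condition explicit.

$\mathrm{(3)}$ The local Lipschitz condition on $\Psi'$ in Theorem 3 of \cite{LW} is equivalent to the bound on $\Psi''$ in \eqref{Psi}, with the same exponent. The norms of the solutions listed there control $M$. The upper bounds of the mobilities enter $C$ in both proofs.
\end{remark}

\section{Proof of Theorem \ref{thm:weak}: global weak solutions}\label{sec:weak}

\subsection{Galerkin approximation}
Let $W_k$ and $\bm V_k$ be spanned by the first $k$ eigenfunctions of the Neumann Laplacian and of $\Stokes$, respectively. These spaces consist of functions smooth on $\overline\Omega$, their unions are dense in $H^1$ and $\bm H^1_{0,\sigma}$, and $W_k$ contains the constants. Let $P$ and $\Pi$ be the $L^2$-orthogonal projections onto them. Then
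\begin{align}\label{proj}
(\nabla Pf,\nabla\zeta)=(\nabla f,\nabla\zeta)\qquad\text{for } f\in H^1,\ \zeta\in W_k,
\end{align}
because both sides equal $-(f,\Delta\zeta)$. Hence $\norm{\nabla Pf}\le\norm{\nabla f}$, and likewise $\norm{\nabla\Pi\bm u}\le\norm{\nabla\bm u}$ on $\bm H^1_{0,\sigma}$. Also, $P$ commutes with $\Delta$ on $H^2_N$, and $\Pi$ annihilates gradients.

We seek $\varphi_k,\mu_k,\sigma_k$ with values in $W_k$ and $\vv_k$ with values in $\bm V_k$ that satisfy \eqref{weak} for all $\zeta\in W_k$, $\bm\xi\in\bm V_k$, with initial values $P\varphi_0$, $P\sigma_0$, $\Pi\vv_0$. Equation \eqref{weak:mu} says that
\begin{align}\label{w}
w_k=\mu_k+\chi\sigma_k=AP\Psi'(\varphi_k)-B\Delta\varphi_k .
\end{align}
Eliminating $\mu_k$ leaves a system of ordinary differential equations whose right-hand side is a continuous function of the unknowns plus an $L^2$ function of time. Carath\'eodory's theorem gives an absolutely continuous local solution. It extends to $[0,T]$ by the first estimate below.

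In the estimates we drop the index $k$ and write $m,n,\eta$ for $m(\varphi),n(\varphi),\eta(\varphi)$. Constants do not depend on $k$.

\subsection{A priori estimates and passage to the limit}

\paragraph{First estimate.}
Put $K=1+\chi^2c_1/c_0$ and
\begin{align*}
E=1+\int_\Omega\Big[\frac12\abs{\vv}^2+A\Psi(\varphi)+\frac B2\abs{\nabla\varphi}^2+\frac K2\sigma^2\Big]\dx .
\end{align*}
Since $\Psi(s)\le C(1+\abs{s}^{r+2})$ and $H^1\subset L^{r+2}$, we have $E(0)\le C$. Test \eqref{weak:phi}--\eqref{weak:v} with $w$, $\pd_t\varphi$, $K\sigma$ and $\vv$, in this order. The capillary force cancels $(\vv\cdot\nabla\varphi,w)$ and the other transport terms vanish, so
\begin{align*}
E'+(m\nabla(w-\chi\sigma),\nabla w)+K(n\nabla(\sigma-\chi\varphi),\nabla\sigma)+(2\eta\der\vv,\der\vv)=(\Gamma,w)+K(S,\sigma).
\end{align*}
Apply $(\bm a-\bm b)\cdot\bm a\ge\frac12\abs{\bm a}^2-\frac12\abs{\bm b}^2$ to the two mobility terms. As $Kc_0-\chi^2c_1=c_0$ and $\norm{\nabla\varphi}^2\le CE$, we get
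\begin{align*}
E'+\frac{c_0}2\big(\norm{\nabla w}^2+\norm{\nabla\sigma}^2+\norm{\nabla\vv}^2\big)\le CE+\norm{\Gamma}\norm{w}+K\norm{S}\norm{\sigma}.
\end{align*}
By \eqref{w} and \eqref{Psi}, $\abs{\mean w}=A\abs{\mean{\Psi'(\varphi)}}\le CE$, and so $\norm{w}\le C(\norm{\nabla w}+E)$. Young's inequality and $E\geq 1$ now give
\begin{align*}
E'+\frac{c_0}4\big(\norm{\nabla w}^2+\norm{\nabla\sigma}^2+\norm{\nabla\vv}^2\big)\le C\big(1+\norm{\Gamma}^2+\norm{S}^2\big)E .
\end{align*}
Taking $\zeta=1$ in \eqref{weak:phi} shows that $\frac{d}{dt}\mean\varphi=\mean\Gamma$. Thus the Gronwall and Poincar\'e inequalities yield
\begin{align}\label{energy}
\sup_{[0,T]}\big(\norm{\varphi}_{H^1}+\norm{\sigma}+\norm{\vv}+\abs{\mean\mu}\big)+\int_0^T\big(\norm{\mu}_{H^1}^2+\norm{\sigma}_{H^1}^2+\norm{\vv}_{H^1}^2\big)\dt\le C .
\end{align}

\paragraph{Second estimate.}
In both dimensions we can choose $\theta$ in \eqref{GN} so that $r\theta<1$. Taking the gradient of \eqref{w} and using \eqref{Psi} and \eqref{energy}, we find
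\begin{align*}
B\norm{\nabla\Delta\varphi}\le\norm{\nabla w}+A\norm{\Psi''(\varphi)}_{L^\infty}\norm{\nabla\varphi}\le\norm{\nabla w}+C\big(1+\norm{\varphi}_{H^3}^{r\theta}\big).
\end{align*}
By \eqref{ell} and Young's inequality, it follows that at every time
\begin{align}\label{H3}
\norm{\varphi}_{H^3}\le C(1+\norm{\nabla w}).
\end{align}
In particular, $\varphi$ is bounded in $L^2(0,T;H^3)$.

\paragraph{Third estimate.}
Given $\zeta\in H^1$ and $\bm\xi\in\bm H^1_{0,\sigma}$, test \eqref{weak} with $P\zeta$ and $\Pi\bm\xi$, and move the derivative in each transport term onto the test function. Since $\norm{\varphi}_{H^1}\le C$, we obtain
\begin{align*}
\norm{\pd_t\varphi}_{(H^1)'}&\le C\big(\norm{\vv}_{L^4}+\norm{\nabla\mu}+\norm{\Gamma}\big),\\
\norm{\pd_t\sigma}_{(H^1)'}+\norm{\pd_t\vv}_{\bm H^{-1}}&\le C\big(1+\norm{\sigma}_{L^4}^2+\norm{\vv}_{L^4}^2+\norm{\nabla\sigma}+\norm{\nabla\vv}+\norm{w}_{L^4}+\norm{S}\big).
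\end{align*}
By \eqref{energy} and \eqref{GN}, the first line is bounded in $L^2(0,T)$ and the second in $L^{4/d}(0,T)$.

\paragraph{Passage to the limit as $k\to\infty$.}
A subsequence of $(\varphi_k,\mu_k,\sigma_k,\vv_k)$ converges weakly or weakly-$*$, in all the spaces listed in Theorem \ref{thm:weak}, to some $(\varphi,\mu,\sigma,\vv)$. By the Aubin--Lions--Simon lemma, we may assume that $\varphi_k$, $\nabla\varphi_k$ and $\vv_k$ converge in $L^2(Q)$ and almost everywhere. Then $m(\varphi_k)$, $n(\varphi_k)$, $\eta(\varphi_k)$ converge in $L^2(Q)$ by dominated convergence. The sequence $\Psi'(\varphi_k)$ is bounded in $L^{(r+2)/(r+1)}(Q)$, so it converges to $\Psi'(\varphi)$ in $L^1(Q)$ by Vitali's theorem.

Fix $\zeta\in W_j$ and $\bm\xi\in\bm V_j$, and integrate \eqref{weak} against a smooth function of time. Apart from $\Psi'(\varphi_k)$, each nonlinearity is the product of a strongly and a weakly convergent sequence in $L^2(Q)$. Hence the limit satisfies \eqref{weak} for these test functions, for all $j$ and a.e.\ $t$. Since $H^1\subset L^4\cap L^{r+2}$, every term is continuous in the test function with respect to the $H^1$ norm, and \eqref{weak} follows by density. The initial values pass to the limit because evaluation at $t=0$ is a bounded linear map from $W^{1,s}(0,T;Z)$ to $Z$. \qed

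\section{Proof of Theorem \ref{thm:strong}: strong solutions in two dimensions}\label{sec:strong}

We continue with the same Galerkin solutions. Since $d=2$, \eqref{Psi} and \eqref{energy} give $\norm{\Psi'(\varphi)}+\norm{\Psi''(\varphi)}_{L^4}\le C$. Define
\begin{align*}
\Lambda=\big(1+\norm{\varphi}_{H^3}+\norm{\vv}_{H^1}\big)^{1/2}.
\end{align*}
By \eqref{energy} and \eqref{H3}, $\Lambda$ is bounded in $L^4(0,T)$. Applying \eqref{int2} to $\vv$ and $\nabla\varphi$, we have
\begin{align}\label{L1}
\norm{\vv}_{L^4}+\norm{\nabla\varphi}_{L^\infty}+\norm{\nabla\varphi}_{H^1}\le C\Lambda .
\end{align}
From \eqref{w}, the chain rule and $\norm{\nabla\varphi\otimes\nabla\varphi}\le\norm{\nabla\varphi}_{L^\infty}\norm{\nabla\varphi}\le C\Lambda$, we then get
\begin{align}\label{L2}
\norm{w}+\norm{\nabla m}_{L^\infty}+\norm{\nabla n}_{L^\infty}+\norm{\nabla\eta}_{L^\infty}+\norm{\nabla^2m}\le C\Lambda .
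\end{align}
In each of the two estimates below we specify $X$, $Y$ and $F$, and $G$ is defined by \eqref{ode}.

\paragraph{First estimate.}
Take
\begin{align*}
X^2=\norm{\nabla\sigma}^2+\norm{\nabla\vv}^2,\qquad Y^2=\norm{\Delta\sigma}^2+\norm{\Stokes\vv}^2,\qquad F=\Lambda^2+\norm{S},
\end{align*}
and write $\Stokes\vv=-\Delta\vv+\nabla\pi$. By \eqref{int2}, the Neumann and Stokes estimates, and Lemma \ref{lem:pressure},
\begin{align}\label{XY1}
\norm{\nabla\sigma}_{L^4}+\norm{\nabla\vv}_{L^4}+\norm{\pi}\le C\sqrt{XY}.
\end{align}
Since $\eta\Delta\vv=-\eta\Stokes\vv+\nabla(\eta\pi)-\pi\nabla\eta$, the Galerkin equations for $\sigma$ and $\vv$ read
\begin{alignat*}{2}
\pd_t\sigma&=P(n\Delta\sigma+R_1),&\qquad R_1&=(\nabla n-\vv)\cdot\nabla\sigma-\chi\div(n\nabla\varphi)+S,\\
\pd_t\vv&=\Pi(-\eta\Stokes\vv+\bm R_2),&\qquad \bm R_2&=2(\der\vv)\nabla\eta-\pi\nabla\eta-(\vv\cdot\nabla)\vv+w\nabla\varphi .
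\end{alignat*}
By \eqref{L1}--\eqref{XY1}, the terms of $R_1$ and $\bm R_2$ that contain $\nabla\sigma$, $\nabla\vv$ or $\pi$ have $L^2$ norm at most $C\Lambda\sqrt{XY}$. The other terms have norm at most $CF$. Thus $\norm{R_1}+\norm{\bm R_2}\le CG$. Testing with $-\Delta\sigma\in W_k$ and $\Stokes\vv\in\bm V_k$ gives
\begin{align*}
\frac12\frac{d}{dt}X^2+c_0Y^2\le CGY .
\end{align*}
We also have $X(0)\le\norm{\nabla\sigma_0}+\norm{\nabla\vv_0}$ and $\norm{\pd_t\sigma}+\norm{\pd_t\vv}\le C(Y+G)$. Lemma \ref{lem:ode} therefore yields
\begin{align}\label{strong1}
\sup_{[0,T]}\big(\norm{\sigma}_{H^1}+\norm{\vv}_{H^1}\big)+\int_0^T\big(\norm{\sigma}_{H^2}^2+\norm{\vv}_{H^2}^2+\norm{\pd_t\sigma}^2+\norm{\pd_t\vv}^2\big)\dt\le C .
\end{align}

\paragraph{Second estimate.}
Let $g=\Gamma-\vv\cdot\nabla\varphi$, and now take
\begin{align*}
X=\norm{\nabla\mu},\qquad Y=\norm{\nabla\Delta\mu},\qquad F=\norm{g}_{H^1}+\norm{\pd_t\sigma}.
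\end{align*}
As $\norm{\vv\cdot\nabla\varphi}_{H^1}\le C\norm{\vv}_{H^1}\norm{\varphi}_{H^3}$, the function $F$ is bounded in $L^2(0,T)$ by \eqref{H3} and \eqref{strong1}. From \eqref{ell} and \eqref{int2}, together with $\Lambda\ge1$,
\begin{align}\label{XY2}
\norm{\nabla\mu}_{L^\infty}+\norm{\nabla\mu}_{H^1}\le C\sqrt{XY},\qquad \norm{\Delta\mu}\le C\min\{G,Y\}.
\end{align}
The equation for $\varphi$ is $\pd_t\varphi=Ph$ with $h=\div(m\nabla\mu)+g$. We have $\mean h=\mean g$ and
\begin{align*}
\nabla h=m\nabla\Delta\mu+\bm R_3,\qquad \bm R_3=\Delta\mu\,\nabla m+(\nabla^2\mu)\nabla m+(\nabla^2m)\nabla\mu+\nabla g .
\end{align*}
By \eqref{L2} and \eqref{XY2}, $\norm{\bm R_3}\le CG$. Consequently
\begin{align}\label{phit}
\norm{\pd_t\varphi}_{H^1}\le\norm{h}_{H^1}\le C(Y+G).
\end{align}
Since $\Psi'\in C^1$, we may differentiate the finite-dimensional identity \eqref{w} in time:
\begin{align*}
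\pd_t\mu=-B\Delta Ph+PR_4,\qquad R_4=A\Psi''(\varphi)\pd_t\varphi-\chi\pd_t\sigma .
\end{align*}
Here $\norm{R_4}\le C(Y+G)$, by \eqref{phit} and the $L^4$ bound on $\Psi''(\varphi)$. Test with $-\Delta\mu\in W_k$. Using \eqref{proj} and the second inequality of \eqref{XY2}, we obtain
\begin{align*}
\frac12\frac{d}{dt}X^2=-B(\nabla h,\nabla\Delta\mu)-(R_4,\Delta\mu)\le-Bc_0Y^2+CGY .
\end{align*}
Because $\Delta P\varphi_0=P\Delta\varphi_0$, the functions $P\varphi_0$ are bounded in $H^3$, and so \eqref{w} gives $X(0)\le C$. Lemma \ref{lem:ode}, combined with \eqref{ell}, \eqref{energy}, \eqref{H3}, \eqref{strong1} and \eqref{phit}, yields
\begin{align}\label{strong2}
\sup_{[0,T]}\big(\norm{\mu}_{H^1}+\norm{\varphi}_{H^3}\big)+\int_0^T\big(\norm{\mu}_{H^3}^2+\norm{\pd_t\varphi}_{H^1}^2\big)\dt\le C .
\end{align}

\paragraph{Passage to the limit as $k\to\infty$.}
The weak solution of Section \ref{sec:weak} inherits \eqref{strong1} and \eqref{strong2}. It also inherits the Neumann conditions, since $L^2(0,T;H^2_N)$ is weakly closed in $L^2(0,T;H^2)$. Integrating by parts in \eqref{weak} gives \eqref{sys:phi}--\eqref{sys:sigma} almost everywhere. The field
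\begin{align*}
\div(2\eta\der\vv)+w\nabla\varphi-\pd_t\vv-(\vv\cdot\nabla)\vv
\end{align*}
lies in $L^2(Q)$ and is orthogonal to $\bm L^2_\sigma$ for a.e.\ $t$. It therefore equals $\nabla q$ with $q\in L^2(0,T;H^1\cap L^2_0)$. The initial values are attained in $L^2$, because the time derivatives belong to $L^2(Q)$.

The embedding $H^3\subset C^{1,\delta}(\overline\Omega)$ is compact, so $\varphi\in C^0([0,T];C^{1,\delta}(\overline\Omega))$ by the Aubin--Lions--Simon lemma. In particular $\varphi$ and $\nabla\varphi$ are bounded, and $\Psi\in C^3$ gives $\Psi'(\varphi)\in L^\infty(0,T;H^2)$. Hence $B\Delta\varphi=A\Psi'(\varphi)-w$ belongs to $L^2(0,T;H^2)$, and $\varphi\in L^2(0,T;H^4)$. \qed

\section{Proof of Theorem \ref{thm:cts}: continuous dependence}\label{sec:cts}

In this section $m=m(\varphi_1)$ and $\hat m=m(\varphi_1)-m(\varphi_2)$, with the same convention for $n$ and $\eta$. Constants may depend on $M$. We apply Lemma \ref{lem:ode} with $F=\norm{\hat\Gamma}+\norm{\hat S}$ and
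\begin{gather*}
X^2=\norm{\hat\varphi}^2+\norm{\hat\sigma}^2+\norm{\hat{\vv}}^2,\qquad Y^2=X^2+\norm{\Delta\hat\varphi}^2+\norm{\nabla\hat\sigma}^2+\norm{\nabla\hat{\vv}}^2,\\
\Lambda^2=1+\norm{\varphi_1}_{L^\infty}^r+\norm{\varphi_2}_{L^\infty}^r+\norm{\nabla\mu_2}+\norm{\nabla\sigma_2}^2+\norm{\nabla\vv_2}^2 .
\end{gather*}
The definition of $M$ gives $\norm{\Lambda}_{L^4(0,T)}\le C$. Since $\norm{\hat\varphi}_{H^2}\le CY$ and $m,n,\eta$ are Lipschitz, \eqref{int2} gives
\begin{align}\label{XY3}
\norm{\hat m}_{L^\infty}+\norm{\hat n}_{L^\infty}+\norm{\hat\eta}_{L^\infty}+\norm{\nabla\hat\varphi}+\norm{\hat\sigma}_{L^4}+\norm{\hat{\vv}}_{L^4}\le C\sqrt{XY}.
\end{align}
By \eqref{sys:mu} and \eqref{Psi},
\begin{align}\label{muhat}
\hat\mu=-B\Delta\hat\varphi+R_5,\qquad \norm{R_5}=\norm{A(\Psi'(\varphi_1)-\Psi'(\varphi_2))-\chi\hat\sigma}\le C\Lambda^2X .
\end{align}
Equation \eqref{sys:mu} also shows that $(\mu_i+\chi\sigma_i)\nabla\varphi_i$ differs from $-B\div(\nabla\varphi_i\otimes\nabla\varphi_i)$ by the gradient of $A\Psi(\varphi_i)+\frac B2\abs{\nabla\varphi_i}^2$.

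Subtract the equations for the two solutions and test with $\hat\varphi$, $\hat\sigma$ and $\hat{\vv}$. Transport by $\vv_1$ drops out, and we are left with
\begin{align*}
\frac12\frac{d}{dt}\norm{\hat\varphi}^2+(m\nabla\hat\mu,\nabla\hat\varphi)&=-(\hat m\nabla\mu_2,\nabla\hat\varphi)+(\hat\Gamma-\hat{\vv}\cdot\nabla\varphi_2,\hat\varphi),\\
\frac12\frac{d}{dt}\norm{\hat\sigma}^2+(n\nabla\hat\sigma,\nabla\hat\sigma)&=(\chi n\nabla\hat\varphi-\hat n\nabla(\sigma_2-\chi\varphi_2),\nabla\hat\sigma)+(\hat S-\hat{\vv}\cdot\nabla\sigma_2,\hat\sigma),\\
\frac12\frac{d}{dt}\norm{\hat{\vv}}^2+(2\eta\der\hat{\vv},\der\hat{\vv})&=(B\nabla\varphi_1\otimes\nabla\hat\varphi+B\nabla\hat\varphi\otimes\nabla\varphi_2-2\hat\eta\der\vv_2,\nabla\hat{\vv})\\
&\quad-((\hat{\vv}\cdot\nabla)\vv_2,\hat{\vv}).
\end{align*}
We bound the right-hand sides by \eqref{XY3} and $\abs{\nabla\varphi_i}\le M$. The terms paired with $\nabla\hat\sigma$ and $\nabla\hat{\vv}$ are at most $C\Lambda\sqrt{XY}\,Y$. The term with $\nabla\mu_2$ and the three transport terms are at most $C\Lambda^2XY$. The source terms are at most $FY$. So the right-hand sides add up to at most $CGY$.

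On the left, integration by parts, \eqref{muhat} and $\abs{\nabla m}\le C$ give
\begin{align*}
(m\nabla\hat\mu,\nabla\hat\varphi)=(B\Delta\hat\varphi-R_5,\,m\Delta\hat\varphi+\nabla m\cdot\nabla\hat\varphi)\ge Bc_0\norm{\Delta\hat\varphi}^2-C\big(\sqrt{XY}+\Lambda^2X\big)Y .
\end{align*}
Adding the three identities and using $X^2\le GY$, we obtain \eqref{ode} with $a=c_0\min\{1,B\}$. Since $\norm{\hat\varphi}_{H^2}+\norm{\hat\mu}\le C(Y+G)$, Lemma \ref{lem:ode} gives \eqref{cts}. For equal data all the differences in \eqref{cts} vanish, and then $q_1=q_2$ by \eqref{sys:v} and the zero mean condition. \qed

\section{Conclusion}
Weak existence for \eqref{sys} follows from one energy inequality and the elliptic bound \eqref{H3}, for every value of $\chi$. In two dimensions these two estimates supply a weight in $L^4(0,T)$ that controls all the variable coefficients. The strong bounds for $(\sigma,\vv)$, those for $\mu$, and the continuous dependence then follow in turn from Lemma \ref{lem:ode}, with no intermediate $H^2$ estimate for the order parameter.

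\end{document}
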